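\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Inhomogeneous Chern-Simons theory by contraction]{On the knot
invariants of inhomogeneous Chern-Simons theory and BF theory: a proof by
contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Naot's theorem: the long knot invariants of
Chern-Simons theory with gauge algebra $\g\ltimes\g^*$ are polynomials in the
framing and the Alexander-Conway coefficients, and they are non-trivial for
semi-simple $\g$. The proof makes two points:

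1. Rescaling a basis of $\g$ shows that the theory sees the bracket only
through the eigenvalues of the operators $\ad x$. This reduces every $\g$ to
the two-dimensional non-abelian Lie algebra.

2. The series belonging to that algebra is the inverse of the Alexander-Conway
polynomial, by Wick's rule and a skein relation.

Directed diagrams, primitive elements and wheels are not used.
\end{abstract}

\maketitle

\section{\bf{Introduction}}

Our subject is the knot invariants of pure BF theory, which is Chern-Simons
(CS) theory for the inhomogeneous group $IG=G\ltimes\g^*$. Cattaneo,
Cotta-Ramusino and Martellini \cite{CCM} related this theory to the
Alexander-Conway polynomial, and Cattaneo \cite{Ca} determined its invariants
for $G=SU(2)$. Naot \cite{Na} treated an arbitrary $G$ and an arbitrary
function of the holonomy along a long knot. His theorem says that, apart from
the framing, only polynomials in the Alexander-Conway coefficients appear, and
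that non-trivial ones do appear.

Naot's proof passes to a space of directed trivalent diagrams. It then uses
the filtration of primitive diagrams by the number of legs \cite{CV} to
discard all but the wheels, and ends by quoting a characterization of the
weight systems supported on wheels (see \cite{KSA,Kr}). The short proofs of
these facts about wheels, due to Vaintrob \cite{Va} and Chmutov \cite{Ch},
also work with the primitive elements of the Hopf algebra of diagrams.
Bar-Natan and Dancso \cite[Theorem 3.26]{BD} later computed a universal
invariant in directed diagrams, using w-knots, an Euler operator and an
``infinitesimal Alexander module''. All of these arguments rest on the
structure of a space of diagrams, which suggests a question:

\begin{center}
\emph{Can the theorem be read off from the Lie algebra itself?}
\end{center}

It can. The perturbative series is a function of a point
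$(x,\xi)\in\g\times\g^*$. In each degree it is polynomial in the structure
constants, and it does not depend on the basis. A degenerating family of bases
removes all the structure constants except the eigenvalues of $\ad x$, and
this leaves one unknown series in one variable (section 2.4). We compute that
series in sections 3.1 and 3.2. The theorem follows in section 3.3, for every
finite-dimensional $\g$ and with a closed formula. Section 4 returns to BF
theory, and section 5 compares the proofs. From perturbation theory we quote
only three general properties, none of which involves a gauge group or the
Alexander-Conway polynomial.

The contribution here is the reduction in section 2.4, which we have not found
in the literature on this problem, and the short route it opens. The rescaling
is a contraction in the sense of In\"on\"u and Wigner \cite{IW}. The closed
formula is not new: it is the Lie algebra form of the known formula for the
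coefficients of the wheels \cite{GH,BD}. That the two-dimensional Lie algebra
produces the Alexander polynomial was explained by Bar-Natan \cite{BN2}. The
determinant in section 3.1 and the skein argument in section 3.2 are adapted
from Bar-Natan and Garoufalidis \cite{BG}, and we prove what we need of them.
Continuing a number of bosons to $-1$ is a familiar device in physics, and it
plays the role that $gl(1|1)$ has in \cite{Va}.

\section{\bf{Reducing the perturbation theory to a single series}}

We list the properties of the perturbative series that will be used (2.1), fix
the gauge algebra and the observables (2.2), and turn the series into a
function (2.3). The contraction is carried out in 2.4.

\subsection{What we use from perturbation theory}
For an oriented one-manifold $M$, let $\mathcal{A}(M)$ be the complex span of
the chord diagrams on $M$ modulo the four-term relation. This is the usual
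space of Feynman diagrams, with internal vertices resolved by STU \cite{BN1}.
Let $h$ be the inverse coupling constant, suitably normalized. Before a gauge
group is chosen, perturbation theory assigns to a framed long knot $K$ a
series
\[
Z(K)=\sum_D \zeta_D(K)\,h^{|D|}\,D\ \in\ \mathcal{A}(I)[[h]],
\]
where $I$ is an interval and $|D|$ is the number of chords of $D$. It is given
by the configuration space integrals with their standard framing correction,
and has the following properties.

\begin{enumerate}
\item[(Z1)] \emph{Locality.} $Z$ extends to an invariant of framed oriented
tangles with parenthesized endpoints, and this extension is a monoidal
functor: it respects identities, stacking and juxtaposition. Its degree zero
term is the diagram without chords.
\item[(Z2)] \emph{Degree one.} The degree one term of a positive crossing is
half of a chord joining its two strands. That of a long knot with framing $f$
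is $f/2$ times the one-chord diagram.
\item[(Z3)] \emph{Multiplicativity.} $\Delta Z(K)=Z(K)\otimes Z(K)$, where
$\Delta D$ is the sum of $D'\otimes D''$ over all ways of dividing the chords
of $D$ between $D'$ and $D''$.
\end{enumerate}

For these see \cite{AF,Po}, the summary in \cite[Section 1]{Le1}, and the book
\cite{Le2}. The framed Kontsevich integral has the same properties
\cite{BN1,LM}. Our proof applies to either series, and does not need to know
whether they are equal.

By (Z1), the straight line has $Z=1$. The normalization used for closed knots
differs from this by a fixed invertible factor, the value of the unknot. Such
a factor does not change the span of the invariants defined below.

\subsection{The gauge algebra and its observables}
Let $\g$ be a finite-dimensional complex Lie algebra (a real one is first
complexified). The Lie algebra of $IG$ is $I\g=\g\ltimes\g^*$. Here $\g^*$ is
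an abelian ideal, and $[x,\eta]=-\eta\circ\ad x$ for $x\in\g$, $\eta\in\g^*$.
The pairing of $\g$ with $\g^*$ is an invariant metric, whose inverse is
\[
t=\sum_i \bigl(e_i\otimes e^i+e^i\otimes e_i\bigr)
\]
for dual bases $e_i$, $e^i$. If $\g$ has an invariant metric then
$\g^*\cong\g$, and $I\g$ is the algebra called $L_0$ in \cite{Na}.

Put a copy of $t$ on each chord of a diagram $D$ and multiply the factors in
their order along $I$. This defines the weight system
$W_\g:\mathcal{A}(I)\to U(I\g)$, an algebra homomorphism \cite{BN1}. The
expectation value of the holonomy along $K$ is
\[
Z_\g(K)=W_\g(Z(K))\in U(I\g)[[h]].
\]
A scalar observable is a function of the holonomy. It enters perturbation
theory through its derivatives at the identity of $IG$, which form a linear
functional on $U(I\g)$. The following definition therefore covers all such
observables, among them those of \cite{Na}.

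\begin{definition}\label{def:inv}
A \emph{knot invariant of CS theory with gauge group $IG$} is the coefficient
of a power of $h$ in $\varphi(Z_\g(K))$, where $\varphi$ is any linear
functional on $U(I\g)$.
\end{definition}

\subsection{The expansion as a function}
By the Poincar\'e-Birkhoff-Witt theorem, symmetrization is a linear
isomorphism $S(I\g)\to U(I\g)$. We use it to view each $u\in U(I\g)$ as a
polynomial $u(x,\xi)$ on $\g\times\g^*$. Elements of $\g^*$ are linear
functions of $x$, and elements of $\g$ are linear functions of $\xi$. The
polynomials in $x$ alone form the commutative subalgebra $U(\g^*)=S(\g^*)$.

We need two rules. First, the tensor $t$ of a direct sum is the sum of the
tensors of the two commuting summands, so
$W_{\g\oplus\g'}=(W_\g\otimes W_{\g'})\circ\Delta$. Symmetrization respects
direct sums, and (Z3) gives
\begin{equation}\label{eq:sum}
Z_{\g\oplus\g'}(K)\bigl((x,x'),(\xi,\xi')\bigr)
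=Z_\g(K)(x,\xi)\cdot Z_{\g'}(K)(x',\xi').
\end{equation}
Second, multiplying $\g^*$ by $\lambda\in\CC$ is an endomorphism of $I\g$ that
takes $t$ to $\lambda t$. Hence
\begin{equation}\label{eq:scale}
W_\g(D)(\lambda x,\xi)=\lambda^{|D|}\,W_\g(D)(x,\xi).
\end{equation}

\subsection{Almost all of the bracket can be scaled away}

\begin{lemma}\label{lem:contract}
Fix a chord diagram $D$. For $x\neq0$, the number $W_\g(D)(x,\xi)$ depends on
$(\g,x,\xi)$ only through $\xi(x)$ and the characteristic polynomial of
$\ad x$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d$ be a basis of $\g$, with structure constants
$\gamma_{ij}^k$. A word in the $e_i$ and $e^i$ equals its symmetrization plus
shorter words whose coefficients are linear in the $\gamma_{ij}^k$. By
induction on the length, $W_\g(D)(x,\xi)$ is a polynomial in the
$\gamma_{ij}^k$ and the coordinates of $x$ and $\xi$. The polynomial depends
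only on $D$ and $d$, and its value is the same in every basis.

List the eigenvalues of $\ad x$ as $\lambda_1=0,\lambda_2,\dots,\lambda_d$.
Choose the basis so that $e_1=x$ and
\[
[x,e_j]\in\lambda_je_j+\operatorname{span}(e_1,\dots,e_{j-1}).
\]
Now replace $e_j$ by $\varepsilon^{n_j}e_j$, where $n_1=0$ and $n_j=d+j$ for
$j\geq2$. This multiplies $\gamma_{ij}^k$ by $\varepsilon^{n_i+n_j-n_k}$. The
exponent is positive if $i,j\geq2$, and also if $i=1$ and $k<j$. So as
$\varepsilon\to0$, all the structure constants tend to zero except
$\gamma_{1j}^j=-\gamma_{j1}^j=\lambda_j$. The coordinates of $x$ remain
$(1,0,\dots,0)$, and those of $\xi$ tend to $(\xi(x),0,\dots,0)$. The value of
the polynomial is independent of $\varepsilon$, so it equals the value at this
limit.
\end{proof}

We may therefore replace $\g$ by any Lie algebra that displays the same
eigenvalues. Let $\bb_N$ have the basis $a,v_1,\dots,v_N$, with $[a,v_k]=v_k$
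and $[v_k,v_l]=0$. Write $\bb=\bb_1$, and put
\[
F_K(h)=Z_\bb(K)(a,0)\ \in\ 1+h\,\CC[[h]].
\]

\begin{proposition}\label{prop:product}
If $K$ has framing zero and $\lambda_1,\dots,\lambda_d$ are the eigenvalues of
$\ad x$, then
\[
Z_\g(K)(x,\xi)=\prod_{j=1}^d F_K(\lambda_jh).
\]
In particular, $Z_\g(K)\in S(\g^*)[[h]]$.
\end{proposition}

\begin{proof}
Abelian summands contribute nothing. Indeed, $W_\CC(D)=(2x\xi)^{|D|}$, so
$Z_\CC(K)(x,\xi)=E(hx\xi)$ for a series $E$, and $E(h)=1+O(h^2)$ by (Z2).
Apply the lemma and \eqref{eq:sum} to $\CC\oplus\CC$ at the points
$((1,1),(1,1))$ and $((1,0),(2,0))$. The result is $E(h)^2=E(2h)$, and
comparing the lowest non-constant terms gives $E=1$.

We may assume $x\neq0$, since at $x=0$ both sides of the claim are $1$ by
\eqref{eq:scale}. Compare
\[
\begin{array}{lll}
\g\oplus\CC^{d+1} &\text{at}& \bigl((x,0),\ (\xi,0)\bigr),\\[2pt]
\CC\oplus\bb^{\oplus d} &\text{at}&
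\bigl((1,\lambda_1a,\dots,\lambda_da),\ (\xi(x),0,\dots,0)\bigr).
\end{array}
\]
In both cases the pairing is $\xi(x)$, and the eigenvalues are
$\lambda_1,\dots,\lambda_d$ together with $d+1$ zeros. By the lemma, the
expansion takes the same value in the two cases. By \eqref{eq:sum} and
\eqref{eq:scale}, the first value is $Z_\g(K)(x,\xi)$ and the second is
$\prod_jF_K(\lambda_jh)$.
\end{proof}

The gauge algebra has now been dealt with, and it remains to find $F_K$.

\section{\bf{Identifying the series}}

\subsection{From $N$ oscillators to $N=-1$}
The algebra $\bb_N$ produces $F_K^N$. We compute this power as a polynomial in
$N$ and then put $N=-1$.

\begin{definition}
To \emph{resolve} a chord, cut the underlying one-manifold at the two ends of
the chord, and join each incoming end to the outgoing end of the other cut.
For a diagram $D$ on an interval and any number of circles, let $C(D)=1$ if no
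circle is left after all the chords are resolved, and $C(D)=0$ otherwise.
\end{definition}

The weight system of the defining representation of $gl_m$ is
$m^{\#\text{circles}}$ \cite{BN1}. Since $C$ is the value of this polynomial
at $m=0$, it respects the four-term relation.

\begin{lemma}\label{lem:wick}
If $K$ has framing zero, then $F_K(h)^{-1}=C(Z(K))$.
\end{lemma}

\begin{proof}
Let $a^*,v^1,\dots,v^N$ be the dual basis of $\bb_N^*$. The non-zero brackets
of $I\bb_N$ are $[a,v_k]=v_k$, $[a,v^k]=-v^k$ and $[v_k,v^k]=a^*$. So
$I\bb_N$ acts on $\CC[y_1,\dots,y_N]$ by
\[
v_k\mapsto\partial_k,\qquad v^k\mapsto y_k,\qquad a^*\mapsto1,\qquad
a\mapsto\tfrac12-\sum_k y_k\partial_k .
\]
With primes marking the two tensor factors, $t$ acts as
\begin{equation}\label{eq:t}
1-\sum_k(y_k'-y_k'')(\partial_k'-\partial_k'').
\end{equation}
For $u\in U(I\bb_N)$, let $\langle u\rangle$ be the constant term of the
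polynomial $u\cdot1$. On $S(\bb_N^*)$ this functional is evaluation at $x=a$.
Writing $w_N(D)=\langle W_{\bb_N}(D)\rangle$, we get from
Proposition~\ref{prop:product}
\begin{equation}\label{eq:power}
\sum_D\zeta_D(K)\,h^{|D|}\,w_N(D)=F_K(h)^N\qquad(N\geq1).
\end{equation}

Let the $i$th chord of $D$ have ends $p_i<q_i$. Expand $w_N(D)$ according to
the set $S$ of chords that take the second term of \eqref{eq:t}. By Wick's
rule (here just the Leibniz rule), a word in the $y_k$ and $\partial_k$
contributes the number of complete pairings of its letters in which each
$\partial_k$ is paired with a $y_k$ to its right. A pairing defines a
permutation $\sigma$ of $S$: the $\partial$ of chord $i$ is paired with the
$y$ of chord $j=\sigma(i)$. Summing, with signs, over the positions of these
two letters gives the factor
\[
M_{ij}=[p_i<p_j]-[q_i<p_j]-[p_i<q_j]+[q_i<q_j],
\]
where a bracket is $1$ if its inequality holds and $0$ if not. Summing over
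the indices $k$ gives a factor $N$ for each cycle of $\sigma$. Thus
\[
w_N(D)=\sum_S\ \sum_{\sigma\in\operatorname{Sym}(S)}
(-1)^{|S|}\,N^{\#\text{cycles of }\sigma}\prod_{i\in S}M_{i\sigma(i)} .
\]
In each degree both sides of \eqref{eq:power} are polynomials in $N$, so the
identity also holds at $N=-1$. There the coefficient of the product is the
sign of $\sigma$. Hence $w_{-1}(D)$ is the sum of the principal minors of $M$,
which is $\det(1+M)$.

It remains to see that $\det(1+M)=C(D)$. The matrix $1+M$ has zero diagonal,
and its other entries are $[p_i<p_j<q_i]-[p_i<q_j<q_i]$. This is the
intersection form of the oriented surface made from a disk, with $I$ in its
boundary, by attaching one band for each chord. The boundary of the surface is
connected exactly when $C(D)=1$. In that case the form is unimodular and
skew-symmetric, so its determinant is $1$. Otherwise a boundary circle is a
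non-zero class in the kernel of the form, and the determinant is $0$.
\end{proof}

\subsection{The skein relation}
The Alexander-Conway polynomial $\nabla(z)$ satisfies
$\nabla_+-\nabla_-=z\nabla_0$. It is $1$ on the unknot and $0$ on unlinks with
several components. By the usual induction on crossings, these rules determine
it, also for links with one long component. For a knot we write
$\nabla_K(z)=1+c_2(K)z^2+c_4(K)z^4+\cdots$.

\begin{lemma}\label{lem:skein}
There is a series $z(h)=h+O(h^2)$ such that $C(Z(K))=\nabla_K(z(h))$ for every
long knot $K$ with framing zero.
\end{lemma}

\begin{proof}
Resolve the chords of a diagram on two upward strands, and give circles the
value zero. What is left is $0$, the identity, or the transposition $P$, and
this operation respects stacking. By (Z1) and (Z2), it takes the value of $Z$
on a positive crossing to
\[
R=rP+s,\qquad r=1+O(h^2),\quad s=\tfrac h2+O(h^2),
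\]
with $r,s\in\CC[[h]]$. It takes the value on a negative crossing to
$R^{-1}=(rP-s)/\mu^2$, where $\mu=(r^2-s^2)^{1/2}=1+O(h^2)$. Therefore
\[
\mu^{-1}R-\mu R^{-1}=z(h),\qquad\text{where } z(h)=2s/\mu .
\]

Let $T$ be a planar diagram of a link with one long component, with the
blackboard framing and with writhe $w$. Put $V(T)=\mu^{-w}\,C(Z(T))$. By (Z1)
and the last display, $V_+-V_-=z(h)V_0$. The straight line has $V=1$. A
diagram with a circle lying off to one side has $V=0$, because no chord joins
that circle to the rest.

By (Z1), a positive kink multiplies $V$ by a fixed series $\kappa=1+O(h)$, and
a negative kink multiplies it by $\kappa^{-1}$. The skein relation at a kink
in the straight line reads $\kappa-\kappa^{-1}=0$, so $\kappa=1$. Thus $V$ is
an invariant of unframed links and obeys the rules that determine
$\nabla(z(h))$. For a knot with framing zero, $w=0$ and $V=C(Z(K))$.
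\end{proof}

\subsection{The main theorem - all the invariants of the theory}

\begin{theorem}\label{thm:main}
Let $\g$ be any finite-dimensional Lie algebra. If the long knot $K$ has
framing zero, then $Z_\g(K)$ lies in $S(\g^*)[[h]]$ and is the function
\begin{equation}\label{eq:main}
Z_\g(K)(x)=\frac{1}{\det\nabla_K\bigl(z(h\ad x)\bigr)},\qquad x\in\g .
\end{equation}
Every knot invariant of CS theory with gauge group $IG$ is a polynomial in the
framing and the coefficients $c_2,c_4,\dots$ of the Alexander-Conway
polynomial. If $\g\neq0$ is semi-simple, the invariants are non-trivial: on
knots with framing zero they generate the whole algebra $\CC[c_2,c_4,\dots]$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:wick} and \ref{lem:skein} give $F_K(h)=\nabla_K(z(h))^{-1}$,
and Proposition~\ref{prop:product} then gives \eqref{eq:main}. So in each
degree $Z_\g(K)$ is a polynomial in the $c_{2m}(K)$, with coefficients in
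$U(I\g)$ that do not depend on $K$. By (Z1), changing the framing to $f$
multiplies $Z_\g(K)$ by $\tau^f$, where $\tau=1+O(h)$ is the value of a
positive kink. In each degree $\tau^f$ is a polynomial in $f$. Applying a
linear functional proves the second assertion.

If $\g\neq0$ is semi-simple, take $x$ to be a coroot. The eigenvalues
$\lambda_j$ of $\ad x$ are then real and not all zero. The coefficient of
$h^{2m}$ in \eqref{eq:main} is an invariant of the theory, and it equals
\[
-\Bigl(\sum_j\lambda_j^{2m}\Bigr)c_{2m}
+\bigl(\text{a polynomial in }c_2,\dots,c_{2m-2}\bigr).
\]
The sum is positive, so by induction these invariants generate every $c_{2m}$.
Already $c_2$ separates the trefoil from the unknot.
\end{proof}

The observable used in the last step is explicit. If the holonomy is written
as $(g,\beta)\in G\ltimes\g^*$, then \eqref{eq:main} is the expectation value
of $e^{\beta(x)}$.

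\section{\bf{The consequence for pure BF theory}}

The fields of pure BF theory are a $G$-connection $A$ and a one-form $B$ with
values in $\g^*$ (or in $\g$, when an invariant metric is given). The action
is $\int\langle B\wedge F_A\rangle$. The knot observables are functions of the
holonomy of $A$ and of the integral of $B$ along the knot, parallel
transported by $A$ to the base point. Naot's second theorem follows from the
first, as it does in \cite{Na}.

\begin{theorem}
For every gauge group, and every representation used to build the observable,
the perturbative knot invariants of pure BF theory are polynomials in the
framing and the coefficients of the Alexander-Conway polynomial.
\end{theorem}

\begin{proof}
The sum $\mathbf{A}=A+B$ is an $IG$-connection, and the two quantities just
described are the components of its holonomy. Since $\g$ and $\g^*$ are
isotropic and $\g^*$ is an abelian ideal, integration by parts gives
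\[
\int\bigl\langle\mathbf{A}\wedge\bigl(d\mathbf{A}
+\tfrac13[\mathbf{A}\wedge\mathbf{A}]\bigr)\bigr\rangle
=2\int\bigl\langle B\wedge\bigl(dA+\tfrac12[A\wedge A]\bigr)\bigr\rangle .
\]
Up to the normalization of the coupling constant, the two theories thus have
the same action and the same observables, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{\bf{Discussion: where the wheels went}}

A wheel with $n$ legs evaluates to a multiple of $\operatorname{tr}(\ad x)^n$.
The diagrammatic proofs show that only these traces survive by sorting
primitive diagrams, and they must then evaluate the Alexander-Conway weight
system on the same diagrams. Lemma~\ref{lem:contract} arrives at the
eigenvalues directly. Its proof treats every chord diagram alike and uses no
relation between diagrams. After it, Lemma~\ref{lem:wick} takes the place of
the characterization theorem quoted in \cite{Na}. Lemma~\ref{lem:skein} is the
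passage from a weight system to the knot polynomial, a step that the proofs
through weight systems need as well.

The theorem uses only the leading term of $z(h)$. For the Kontsevich integral,
a crossing is the exponential of half a chord, so $r=\cosh(h/2)$,
$s=\sinh(h/2)$ and $z(h)=e^{h/2}-e^{-h/2}$. The matrix in \eqref{eq:main} is
then the symmetrized Alexander polynomial of $K$ evaluated at $e^{h\ad x}$.

Formula \eqref{eq:main} also explains Naot's observation that the ordinary
Wilson loop detects no knotting. In a finite-dimensional representation of
$I\g$, the joint eigenvalues of $\g^*$ form a finite subset of $\g$. The
connected adjoint group preserves this subset, so it consists of central
elements, where \eqref{eq:main} equals $1$. For framing zero, the trace of
$Z_\g(K)$ is therefore the dimension of the representation, whatever the knot.

\end{document}
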